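# Energy, size and two-dimensionality of quantum droplets at arbitrary atom number

Claude

*Autonomous unpublished manuscript*

## Abstract

**We derive bounds on the ground states of Bose-Bose droplets in the crossover from three to two dimensions. They hold for every atom number, retain the full crossover Lee-Huang-Yang energy, and assume no ansatz for the density. The error of the two-dimensional description is bounded from above and below by functions of one parameter, the mean-field interaction shifted by a term inversely proportional to the atom number. Tight confinement is therefore not necessary for attractive interactions, and the two-dimensional description can be lost and then recovered as the transverse box is widened. We also turn the approximate inverse-square relation between binding energy and size into an exact law. In two dimensions its coefficient always lies between 8/9 and 1.28 times the flat-top value, and the upper constant is optimal. Deep in the crossover the law becomes an inverse cube. The key step is a proof that every droplet is flatter than the Townes soliton.**

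## Contents

1. Introduction
2. Bosonic mixtures in a transverse box
3. Ground state properties across the crossover
4. Validity region of the 2D description
5. Summary and perspectives

Appendix A. Existence and basic properties of ground states

Appendix B. Proof of the comparison with the Townes soliton

## 1 Introduction

A mixture of two condensates can bind itself when its mean-field energy is small enough to compete with the Lee-Huang-Yang (LHY) energy of quantum fluctuations [1]. Such droplets have been observed in three dimensions (3D) [2,3]. In two dimensions (2D) the fluctuations produce a logarithmic nonlinearity [4], and planar droplets have recently been reported in $^{39}$K [5]. Since any real sample has a finite thickness, one needs to know when the 2D theory applies.

For the uniform liquid, Zin et al. [6] obtained the crossover LHY energy and a validity criterion, and Ilg et al. [7] expressed this energy as a single integral. The closest work on finite droplets is by Pelayo et al. [8], who used simulations and a super-Gaussian ansatz (see also [9,10]). Their LHY term is truncated, which restricts the ratio $\chi$ of interaction and transverse energies to $\chi\lesssim0.3$. They found that the 2D model works over a wide range of box lengths for net repulsion, but only in tight boxes for net attraction. They also found that the binding energy scales approximately as the inverse square of the size.

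The competition between confined droplets and solitons was examined in [11]. Rigorous results include the existence and uniqueness of 2D droplets at fixed chemical potential [12] and, for power-law nonlinearities, limiting profiles [13] and monotonicity of the norm [14]. The Townes soliton is known as a limiting shape of several planar self-bound systems [15–17]. To our knowledge, earlier work bounds neither the error of the 2D model nor the energy–size relation uniformly in the atom number.

Here we provide such bounds within the extended Gross-Pitaevskii equation (eGPE). They cover both signs of the interaction, all atom numbers, and values of $\chi$ far above 0.3. They also show that the restriction to tight boxes does not hold at general atom number.

Section 2 introduces the models, gives a condition under which the ground state is uniform across the box, and states the comparison with the Townes soliton. Section 3 treats the energy and size, and Section 4 the validity of the 2D model. We conclude in Section 5. The appendices contain the remaining proofs.

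## 2 Bosonic mixtures in a transverse box

We consider $N$ atoms of mass $m$ in two components, with scattering lengths $a_{11},a_{22}>0$ and $a_{12}<0$. We write $a=\sqrt{a_{11}a_{22}}$ and $\delta a=a_{12}+a$. As in [8], the density ratio is locked at $\sqrt{a_{22}/a_{11}}$, so that one wave function $\Psi$ describes the mixture. The atoms are free in the plane. The transverse box has length $L_z$ and periodic boundary conditions, the setting in which the LHY term used in [6–8] is derived.

### 2.1 Extended Gross-Pitaevskii models

The crossover energy functional is

$$
E[\Psi]=\int d^2r\,dz\left\{\frac{\hbar^2}{2m}|\nabla\Psi|^2+\frac{2\pi\hbar^2a^2}{mL_z}|\Psi|^4\,[\,b+\Phi(\rho)\,]\right\},\tag{1}
$$

where

$$
\rho=4\pi aL_z^2|\Psi|^2=2\pi^2\chi,\qquad b=\frac{2L_z\,\delta a}{a\,(\sqrt{a_{11}}+\sqrt{a_{22}})^2}.
$$

The LHY energy of [7], with its two terms combined, corresponds to

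$$
\Phi(\rho)=\frac{32}{\pi}\int_0^1dq\,q^2\sqrt{1-q^2}\,\ln\!\left[2\sinh(q\sqrt\rho)\right].\tag{2}
$$

The product formula for $\sinh$ gives $\Phi=\ln\rho+\tfrac12+R$, with

$$
R(\rho)=\frac{32}{\pi}\int_0^1dq\,q^2\sqrt{1-q^2}\,\sum_{j\ge1}\ln\!\left(1+\frac{q^2\rho}{\pi^2j^2}\right).\tag{3}
$$

Setting $R=0$ defines the *2D model*. This is the functional of [4], with its coefficients matched at the order to which Eq. (1) is derived [6]. Setting $R=\rho/6$ gives the quasi-2D model of [8].

Let $\kappa=\rho\Phi'=1+\rho R'$. The functions $R$ and $\kappa-1$ are positive superpositions of $\ln(1+\gamma\rho)$ and $\gamma\rho/(1+\gamma\rho)$, respectively, with $\gamma>0$. Hence $R$ and $\kappa$ are increasing and concave, while $\rho R$ and $\rho\kappa$ are convex. Also,

$$
\frac\rho6-\frac{\rho^2}{288}\le R\le\frac\rho6,\qquad 1\le\kappa\le1+\frac\rho6,\qquad 0\le\kappa-\frac{32\sqrt\rho}{15\pi}\le1 .\tag{4}
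$$

The last inequality follows from Eq. (2) and $x\le x\coth x\le1+x$.

The scaled interaction energy density $W(\rho)=\rho^2[b+\Phi(\rho)]$ satisfies

$$
W'''>0,\tag{5}
$$

because $(\rho^2\ln\rho)'''=2/\rho$ and $[\rho^2\ln(1+\gamma\rho)]'''=2\gamma(3+3\gamma\rho+\gamma^2\rho^2)/(1+\gamma\rho)^3$.

A uniform liquid with interaction parameter $\beta$ has the scaled binding energy per particle

$$
\varepsilon(\beta)=-\min_{\rho>0}\rho\,[\beta+\Phi(\rho)]=\rho_0\,\kappa(\rho_0).\tag{6}
$$

Its equilibrium density $\rho_0(\beta)$ is the unique solution of

$$
\rho_0\,e^{S(\rho_0)}=e^{-\beta-3/2},\qquad S=R+\kappa-1 .\tag{7}
$$

In the 2D model $\varepsilon=\rho_0=e^{-\beta-3/2}$. In the crossover both are smaller.

### 2.2 Reduction to the plane

We measure lengths in units of $\ell=\sqrt{L_z^3/a}$ and set $u=\sqrt{4\pi a}\,L_z\Psi$, so that $\rho=|u|^2$. With $[\,\cdot\,]_z$ denoting the transverse average,

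$$
\frac EN=\frac{\hbar^2}{2m\ell^2}\frac{\mathcal E}{M},\qquad \mathcal E[u]=\int d^2r\,\big[\,|\nabla u|^2+W(\rho)\big]_z,\qquad M=\int d^2r\,[\rho]_z=\frac{4\pi a^2N}{L_z^2}.\tag{8}
$$

*For every $N$, all ground states are independent of $z$ provided that*

$$
\varepsilon(b+\tfrac32)<\pi^2L_z/a .\tag{9}
$$

To see this, put $\theta=2\varepsilon(b+\frac32)$. Since $\kappa\ge1$ and $\kappa'\ge0$,

$$
\rho W''=\rho\,[\,2(b+\Phi)+3\kappa+\rho\kappa'\,]\ge-\theta ,
$$

so $W+\theta\rho\ln\rho$ is convex. Let $\tilde\rho=[\rho]_z$. The logarithmic Sobolev inequality on a circle of length $\sqrt{a/L_z}$ reads [18]

$$
[\rho\ln\rho]_z-\tilde\rho\ln\tilde\rho\le\frac{a}{2\pi^2L_z}\big[|\partial_zu|^2\big]_z .
$$

We combine it with Jensen's inequality for $W+\theta\rho\ln\rho$ and with the Cauchy-Schwarz bound $|\nabla_{xy}\sqrt{\tilde\rho}|^2\le[|\nabla_{xy}u|^2]_z$. This gives

$$
\mathcal E[u]\ge\mathcal E[\sqrt{\tilde\rho}\,]+\left(1-\frac{a\,\theta}{2\pi^2L_z}\right)\int d^2r\,\big[|\partial_zu|^2\big]_z ,
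$$

which proves the claim. Related results for power-law and purely logarithmic equations appear in [19,20].

Condition (9) is mild. It holds if $e^{-b-3}<\pi^2L_z/a$. For $L_z=100a$, Eqs. (4) and (6) show that it holds for all bulk densities $\rho_0(b)\le115$, that is, up to $\chi=5.8$.

From now on $u$ is a planar ground state. It exists for all $b$ and $M$, and it is positive and radially decreasing up to a translation and a phase (Appendix A). If condition (9) fails, our results still describe the lowest $z$-independent state.

### 2.3 Comparison with the Townes soliton

We use the notation

$$
B=-\mathcal E[u],\quad T=\int|\nabla u|^2,\quad I=\int\rho^2,\quad \bar\rho=\frac IM,\quad \sigma^2=\frac2M\int r^2\rho,\quad \langle f\rangle=\frac1I\int\rho^2f(\rho).
$$

Here $\bar\rho$ is the mean density, and $\sigma_r=\ell\sigma$ is the radial width used in [8].

The dilation $u_\tau(r)=\sqrt\tau\,u(\sqrt\tau r)$ preserves $M$, and

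$$
\mathcal E[u_\tau]=\tau\Big\{T+\int\rho^2[b+\Phi(\tau\rho)]\Big\}.\tag{10}
$$

Stationarity at $\tau=1$ gives the virial identity

$$
B=I\langle\kappa\rangle=M\bar\rho\,\langle\kappa\rangle .\tag{11}
$$

To use this identity we must control the shape of $\rho$. The Townes soliton $Q$ is the unique positive, radial, decaying solution of $\nabla^2Q=Q-Q^3$ [21]. Its known constants are [16,22]

$$
M_T=\int Q^2=\tfrac12\int Q^4=2\pi\times1.862,\qquad \int r^2Q^2=2\pi\times2.211,\qquad Q(0)=2.206 .
$$

Every planar function obeys the sharp Gagliardo-Nirenberg inequality [23]

$$
T\ge\frac{M_T}{2M}\,I ,\tag{12}
$$

with equality only for rescaled and translated copies of $Q$.

Label each radius by the fraction $\nu\in(0,1)$ of atoms that it encloses, and let $\rho_T=Q^2$. Appendix B shows that Eq. (5) implies the following comparison. *Between any two enclosed fractions, the droplet density falls by no more than the Townes density:*

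$$
1\le\frac{\rho(\nu)}{\rho(\nu')}\le\frac{\rho_T(\nu)}{\rho_T(\nu')}\qquad(\nu<\nu').\tag{13}
$$

The same appendix derives the shape bounds

$$
\frac89\le c\equiv\frac{\pi\sigma^2\bar\rho}{M}\le c_T,\qquad \langle\rho\rangle\le C\bar\rho ,\tag{14}
$$

where

$$
c_T=\frac{4\pi\int r^2Q^2}{M_T^2}\simeq1.275,\qquad C=\frac{\int Q^6}{4M_T}\le\frac{Q(0)^2}{3}<1.63 .
$$

Both $c_T$ and $C$ are optimal, since they are approached as $M\to0$.

For $f=R$, $\kappa$ or $S$, the function $f$ is increasing and concave and $\rho f$ is convex. Jensen's inequality and Eq. (14) therefore give

$$
f(\bar\rho)\le\langle f\rangle\le f(C\bar\rho).\tag{15}
$$

This subsection and the inequalities of Section 3 apply equally to the 2D and quasi-2D models, each with its own $R$ and $\kappa$.

## 3 Ground state properties across the crossover

### 3.1 Binding energy and density

The atom number enters our bounds through the shifted interaction

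$$
\beta=b+\frac{M_T}{2M}=\frac{2L_z\,\delta a}{a(\sqrt{a_{11}}+\sqrt{a_{22}})^2}+\frac{M_TL_z^2}{8\pi a^2N}.\tag{16}
$$

For $a_{11}=a_{22}$ this amounts to replacing $\delta a$ by $\delta a+0.93\,L_z/N$. Below, $\rho_0$ means $\rho_0(\beta)$.

*For all $N$, $L_z$ and $\delta a$, the droplet has the binding energy and density of the uniform liquid at interaction $\beta$, up to the factor $C$:*

$$
\frac{\varepsilon(\beta)}C\le\frac BM\le\varepsilon(\beta),\qquad \frac{\rho_0}C\le\bar\rho\le\rho_0 .\tag{17}
$$

Indeed, Eq. (12) gives $\mathcal E\ge\int\rho^2(\beta+\Phi)\ge-M\varepsilon(\beta)$. For the opposite bound we use a Townes-shaped trial state, as in [15]. We give it norm $M$ and mean density $\rho_0/C$, so that $\langle\rho\rangle=\rho_0$. Since $\Phi$ is concave, its energy is

$$
I\,(\beta+\langle\Phi\rangle)\le\frac{M\rho_0}{C}\,[\beta+\Phi(\rho_0)]=-\frac{M\varepsilon(\beta)}C .
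$$

This proves the energy bounds. Together with Eqs. (6), (11) and (15), they imply

$$
\bar\rho\,\kappa(\bar\rho)\le\rho_0\,\kappa(\rho_0)\le C\bar\rho\,\kappa(C\bar\rho).
$$

The density bounds follow because $\rho\kappa(\rho)$ is increasing.

For small $N$, Eq. (17) shows that the binding energy carries the factor $\exp[-M_TL_z^2/(8\pi a^2N)]$. This accounts for the rapid loss of binding with growing $L_z$ noticed in [8] for $N\le2\times10^3$.

### 3.2 Size and the energy–size law

The definition of $c$ gives $\sigma_r^2=4c\,aL_zN/\bar\rho$. Equations (14) and (17) then yield

$$
\frac89\le\frac{\rho_0\,\sigma_r^2}{4aL_zN}\le c_TC<2.1 .\tag{18}
$$

Since $\rho_0\le e^{-\beta-3/2}$, the width grows at least as $e^{\beta/2}$. The swelling on the repulsive side seen in [8] is thus exponential in $L_z\delta a$.

Now introduce $s=4aL_zN/\sigma_r^2$, so that $\bar\rho=cs$. Equations (11), (14) and (15) give the *energy–size law*

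$$
\boxed{\;\frac{|E|}N=\Lambda\,\frac{2\hbar^2a_{11}a_{22}N}{mL_z^2\,\sigma_r^2},\qquad \frac89\,\kappa\!\left(\frac{8s}9\right)\le\Lambda=c\langle\kappa\rangle\le c_T\,\kappa(c_TCs).\;}\tag{19}
$$

These bounds do not involve $\delta a$.

In the 2D model $\kappa=1$, so $8/9\le\Lambda\le c_T$ for every droplet, from the smallest to the flat-top limit, where $\Lambda=1$. In the crossover, Eq. (4) gives $\Lambda\le c_T(1+0.35s)$, so the inverse-square law persists for $s\lesssim1$.

For $s\gg1$, both bounds on $\Lambda$ grow as $\sqrt s$. The inverse-square law then fails, and at fixed $N$ and $L_z$ the binding energy scales as $\sigma_r^{-3}$.

## 4 Validity region of the 2D description

We now compare the ground states of the 2D and crossover models at equal $N$, $L_z$ and $\delta a$. Define the increasing function

$$
D(\rho)=R+\kappa-1-\ln\kappa=\rho/6+O(\rho^2).
$$

By Eqs. (6) and (7), $D$ and $S$ are the logarithmic errors of the 2D energy and density for a uniform liquid of equilibrium density $\rho$. *For every finite droplet,*

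$$
\boxed{\;D(\rho_0/C)\le\ln\frac{E_{2D}}{E}\le D(C\rho_0),\qquad S(\rho_0/C)\le\ln\frac{\bar\rho_{2D}}{\bar\rho}\le S(C\rho_0).\;}\tag{20}
$$

For the lower bounds, we insert the dilated crossover ground state into the 2D functional. By Eqs. (10) and (11),

$$
\mathcal E_{2D}[u_\tau]=\tau I\,(\ln\tau-1-\langle S\rangle).
$$

The choice $\ln\tau=\langle S\rangle$ gives $I_{2D}=B_{2D}\ge Ie^{\langle S\rangle}$. Therefore

$$
\ln\frac{\bar\rho_{2D}}{\bar\rho}\ge\langle S\rangle,\qquad \ln\frac{B_{2D}}B\ge\langle R\rangle+\langle\kappa\rangle-1-\ln\langle\kappa\rangle .
$$

Both lower bounds now follow from Eqs. (15) and (17), since $x-1-\ln x$ increases for $x\ge1$.

For the upper bounds, we insert the dilated 2D ground state into the crossover functional. Let $y=e^{-\beta-3/2}$. Equations (14) and (17) for the 2D model give $\langle\rho\rangle_{2D}\le Cy$. By the concavity of $R$,

$$
\frac B{B_{2D}}\ge\tau\,[\,1-\ln\tau-R(\tau Cy)\,]\qquad\text{for all }\tau>0 .\tag{21}
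$$

Let $\rho_1$ solve $\rho_1e^{S(\rho_1)}=Cy$. Equation (7) shows that $\rho_1\le C\rho_0$. For $\tau=e^{-S(\rho_1)}$, the right side of Eq. (21) equals $e^{-D(\rho_1)}$, which proves the energy bound. The density bound follows from $\bar\rho_{2D}/\bar\rho=\langle\kappa\rangle B_{2D}/B$ and $\langle\kappa\rangle\le\kappa(C\rho_0)$. This completes the proof of Eq. (20).

Since $\rho_0$ depends only on $\beta$, Eq. (20) is a criterion that is both necessary and sufficient. Along any family of parameters, the error of the 2D model tends to zero if and only if $\beta\to+\infty$.

A convenient explicit form follows by choosing $\tau=e^{-R(Cy)}$ in Eq. (21):

$$
0<\ln\frac{E_{2D}}E\le R(Cy)<0.061\,e^{-\beta}.\tag{22}
$$

For $\beta\ge-0.4$, the 2D model therefore overestimates the binding energy by less than 10%. For $\beta\le-1.8$, Eq. (7) and $S\le\rho/3$ give $\rho_0>0.97$. Then $D(\rho_0/C)\ge R(0.595)>\ln1.1$, and the error exceeds 10%. *For every atom number, the 10% boundary lies in the strip*

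$$
-1.8<\beta<-0.4 .\tag{23}
$$

The criterion used in [6,8] for $\delta a<0$ is $L_z<4a^2/|\delta a|$, which reads $b>-2$ for $a_{11}=a_{22}$. It has the right form when $N\gg(L_z/a)^2$, where $\beta\simeq b$. At fixed $N$ and $\delta a<0$, however, $\beta$ is a parabola in $L_z$. For $a_{11}=a_{22}$, its minimum is $-\pi N\delta a^2/(2M_Ta^2)$, and it becomes positive for $L_z>4\pi N|\delta a|/M_T$. Widening the box can thus first invalidate the 2D description and then restore it. The reason is that a wider box weakens the planar attraction, until the kinetic energy keeps the droplet dilute.

As an illustration, take $a_{11}=a_{22}=50a_0$ and $\delta a=-3a_0$, with $a_0$ the Bohr radius. Equations (16), (22) and (23) give:

| $L_z$ | $N$ | $b$ | $\beta$ | $E_{2D}/E-1$ |
|---|---|---|---|---|
| 0.5 μm | 2000 | −5.67 | 2.64 | below 0.5% |
| 0.5 μm | 5000 | −5.67 | −2.34 | above 10% |
| 0.9 μm | 5000 | −10.2 | 0.57 | below 4% |

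All three cases satisfy condition (9), and all three violate the earlier criterion.

## 5 Summary and perspectives

We have bounded the binding energy, density and width of a droplet, and the error of its 2D description, in terms of the uniform liquid at the shifted interaction (16). The bounds hold for all atom numbers and use the full crossover LHY energy. They give the inverse-square energy–size relation an explicit coefficient, show where it fails, and reveal a second region of validity of the 2D model for attractive interactions in wide boxes.

These are statements about the functional (1). Its physical use requires weak interactions, $|\delta a|\ll a\ll L_z$, and a droplet larger than the healing length $L_z/\sqrt{\bar\rho}$ of the stiff Bogoliubov branch. Since $\sigma_r^2\bar\rho/L_z^2=4c\,aN/L_z$, the last condition is $N\gg L_z/a$. The finite-size shift matters for $N\lesssim(L_z/a)^2$, so there is a wide window in which both apply.

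We do not claim that the constant 8/9, condition (9) or the width of the strip (23) is optimal. Harmonic or hard-wall confinement, population imbalance and dynamics are not treated. The comparison (13) needs only $W'''\ge0$, so it carries over to any planar equation of state with that property. Checking this property for the harmonic confinement of [5] is a natural next step.

## Appendix A. Existence and basic properties of ground states

The argument is standard; see [12] for the 2D model. Since $W\ge-\varepsilon(b)\rho$, minimizing sequences are bounded in $H^1(\mathbb R^2)$. By rearrangement they may be taken radial. Radial $H^1$ functions embed compactly in $L^3$ and $L^6$ [24], and $|W|\le\text{const}\,(\rho^{3/2}+\rho^3)$. Hence $\int W$ converges along a subsequence.

The weak limit $u$ has norm $M'\le M$ and energy at most the infimum. The infimum is negative, by the trial state of Section 3.1, so $u\neq0$ and $\int W<0$. If $M'<M$, the function $u(r\sqrt{M'/M})$ would have norm $M$, the same kinetic energy and a lower interaction energy. This is impossible, so $u$ is a minimizer.

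The modulus of any minimizer is again a minimizer and solves

$$
\nabla^2u=[\,\omega+W'(u^2)\,]\,u .\tag{A.1}
$$

It is positive by the maximum principle, which forces the phase of the minimizer to be constant. The planar Pohozaev identity $\int(W+\omega\rho)=0$ gives $\omega>0$. Positive decaying solutions are then radial about some point, with $u'<0$ for $r>0$, and $u$ and $u'$ decay exponentially [24,25].

## Appendix B. Proof of the comparison with the Townes soliton

Let $W$ be smooth for $\rho>0$, with $W(0)=W'(0)=0$ and $W'''\ge0$. Let $u$ be a positive, radially decreasing, exponentially decaying solution of Eq. (A.1) with $\omega>0$. The Townes soliton is the case $W=-\rho^2/2$, $\omega=1$, and its quantities carry the subscript $T$.

### B.1 Scale-invariant variables

A dot denotes the derivative with respect to $t=\ln r$. Define

$$
J=-\frac{ru'}{u},\qquad F=\dot J=J^2-r^2(\omega+W'),\qquad K=-r^2\rho W'',\qquad \Theta=r^2\rho^2W'''\ge0 .
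$$

Using $\dot\rho=-2J\rho$, we find

$$
\dot F=2(J+1)F-2J^2-2JK,\qquad \dot K=2(1-J)K+2J\Theta .\tag{B.1}
$$

For the Townes soliton $\Theta=0$ and $K>0$.

At the origin $\omega+W'<0$, since a zero value would make $u$ constant. Thus $J$ vanishes as a positive multiple of $r^2$, and $F=2J+O(J^2)$.

The function $H=u'^2-W-\omega\rho$ satisfies $H'=-2u'^2/r$ and vanishes at infinity, so $H>0$. This gives $J^2>r^2(\omega+W/\rho)$, and hence $J\to\infty$ as $r\to\infty$.

We next show that $F>0$. Where $W''(\rho)\le0$, the monotonicity of $W''$ gives

$$
F=\frac{r^2}{\rho}\Big[H-\int_0^\rho xW''(x)\,dx\Big]>0 .
$$

The remaining region, if present, is a central disc on which $K<0$. There

$$
\frac{d}{dt}(F-J)=(2J+1)(F-J)+J(1-2K),
$$

so $F-J$, which is positive near the origin, stays positive. Thus $J$ increases from $0$ to $\infty$ and can serve as the independent variable.

### B.2 Two properties of the Townes soliton

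For any profile define $G=(2J-F)/J^2$. We claim that

$$
G_T\ \text{is nonincreasing and nonnegative},\qquad K_T+2J-2F_T\ge0 .\tag{B.2}
$$

In this subsection we omit the subscript $T$. Put

$$
v=K/J>0,\qquad Z=v-1-2G+JG(1+G),\qquad h=G-2v(1-G).
$$

Equation (B.1) gives

$$
\dot v=-vJ(2-G),\qquad \dot G=2Z,\qquad \dot Z=Jh+(2J+3JG-4)Z .\tag{B.3}
$$

Near the origin $G$ is a smooth function of $r^2$, so $Z\to0$ as $t\to-\infty$.

Suppose that $Z>0$ on a maximal interval $(t_1,t_2)$. If $h\le0$ throughout, then $\dot Z\le(2J+3JG-4)Z$, and $Z$ cannot rise from zero. This follows from Gronwall's inequality if $t_1$ is finite. If $t_1=-\infty$, it follows because the coefficient of $Z$ tends to $-4$. Hence $h(t_3)>0$ at some $t_3$ in the interval, which also forces $G(t_3)>0$.

On $[t_3,t_2)$ the function $G$ increases. While $G<1$, $v$ decreases and so $h$ increases. Once $G\ge1$, we have $h\ge1$. Thus $h$ stays bounded away from zero, and by Eq. (B.3) $Z$ cannot return to zero. It follows that $G\ge G(t_3)>0$ for all later $t$. But $F>0$ implies $G<2/J\to0$, a contradiction. Therefore $G$ is nonincreasing.

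If $G$ were ever negative, then $\dot J=2J-GJ^2$ would make $J$ diverge at a finite radius. So $G\ge0$.

Finally, let $Y=K+2J-2F$. Equation (B.1) gives

$$
\frac{d}{dt}\frac{\rho Y}{r^2}=-\frac{2\rho\,GJ^2}{r^2}\le0 .
$$

Since $\rho Y/r^2\to0$ at infinity, $Y\ge0$. This proves Eq. (B.2).

### B.3 Comparison at equal $J$

We claim that

$$
F(J)\ge F_T(J)\qquad\text{for all }J>0 .\tag{B.4}
$$

With $k=K/F$, Eq. (B.1) becomes

$$
\frac{dF}{dJ}=2(J+1)-\frac{2J^2}F-2Jk,\qquad \frac{dk}{dJ}=\frac{2Jk}F\Big(k-2+\frac JF\Big)+\frac{2J\Theta}{F^2}.
$$

The differences $\zeta=F_T-F$ and $\eta=k-k_T$ therefore obey

$$
\frac{d\zeta}{dJ}=\frac{2J^2}{FF_T}\,\zeta+2J\eta .\tag{B.5}
$$

At any point where $\eta=0$ and $\zeta>0$,

$$
\frac{d\eta}{dJ}=\frac{2Jk_T\,\zeta}{FF_T}\Big(k_T-2+\frac JF+\frac J{F_T}\Big)+\frac{2J\Theta}{F^2}>0 .\tag{B.6}
$$

The sign follows because the bracket exceeds $(K_T+2J-2F_T)/F_T$, which is nonnegative by Eq. (B.2).

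Suppose that $\zeta>0$ on a maximal interval $(J_1,J_2)$. Then $\zeta\to0$ at $J_1$, and the coefficient $2J^2/(FF_T)$ is bounded near $J_1$. Both statements also hold when $J_1=0$. By Gronwall's inequality, Eq. (B.5) requires $\eta>0$ somewhere in the interval. By Eq. (B.6), $\eta$ then stays positive up to $J_2$.

From that point on, $F<F_T\le2J$ gives $d\zeta/dJ>\zeta/2$. Hence $J_2=\infty$ and $\zeta$ grows exponentially in $J$. This contradicts $\zeta<F_T\le2J$ and proves Eq. (B.4).

### B.4 Comparison at equal enclosed fraction

Let $w=\pi r^2\rho/M$, so that $\dot\nu=2w$ and $\dot w=2(1-J)w$. We first show that $w(\nu)\ge w_T(\nu)$.

Fix a radius $r_0$. Rescale the Townes profile in amplitude and length so that it has norm $M$ and encloses the same fraction as $\rho$ at $r_0$. This changes neither $F_T(J)$ nor $w_T(\nu)$. Comparing the two profiles at equal radius, we have

$$
\frac d{dt}\ln\frac\rho{\rho_T}=-2(J-J_T).
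$$

By Eq. (B.4), once $J\ge J_T$ holds it continues to hold. So $\rho/\rho_T$ first increases and then is nonincreasing, with either stage possibly absent. If this ratio were below one at $r_0$, it would be below one on an entire side of $r_0$. That is impossible, since the two profiles have equal norms on each side. Hence $w\ge w_T$.

Now let $V=w/J$. Then

$$
\frac{d\ln\rho}{d\nu}=-\frac1V,\qquad \frac{dV}{d\nu}=-1+\frac G2,\qquad V\to0\ \ \text{as }\nu\to1 .\tag{B.7}
$$

At any $\nu$ where $V<V_T$, the inequality $w\ge w_T$ gives $J>J_T$. Equations (B.4) and (B.2) then give $G(J)\le G_T(J)\le G_T(J_T)$. So once $V-V_T$ is negative it cannot increase, which contradicts its limit at $\nu=1$.

Hence $V\ge V_T$, and integrating the first relation in Eq. (B.7) proves Eq. (13). In statistical language, the distributions of the area $\pi r^2$ are ordered in van Zwet's convex order [26].

Since $G_T\ge0$, Eq. (B.7) also gives $V_T\le1-\nu$, and therefore

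$$
\frac{\rho_T(\nu)}{\rho_T(\nu')}\ge\frac{1-\nu}{1-\nu'}\qquad(\nu<\nu').\tag{B.8}
$$

### B.5 The shape bounds

*Upper bound on $c$.* We have $\bar\rho=\int_0^1\rho\,d\nu$ and $\sigma^2=(2M/\pi)\int_0^1(1-\nu)\rho^{-1}d\nu$. With $x=\rho(\nu)/\rho(\nu')$, it follows that

$$
c=2\iint_{\nu<\nu'}\Big[(1-\nu')\,x+\frac{1-\nu}{x}\Big]\,d\nu\,d\nu' .
$$

The bracket is convex in $x$ and takes equal values at $x=1$ and $x=(1-\nu)/(1-\nu')$. By Eq. (B.8), its maximum over the range allowed by Eq. (13) is attained at the Townes value of $x$. Hence $c\le c_T$.

*Lower bound on $c$.* This is the classical extremal property of the parabola. Let $p=(A_1-A_2r^2)_+$ have the same norm and second moment as $\rho$. Then

$$
\int(\rho^2-p^2)\ge2\int p\,(\rho-p)\ge2\int(A_1-A_2r^2)(\rho-p)=0 .
$$

Direct integration gives $c=8/9$ for $p$.

*Bound on $\langle\rho\rangle$.* Scale $\rho_T$ so that $\int\rho_T\,d\nu=\int\rho\,d\nu$. By Eq. (13), $\rho/\rho_T$ is nondecreasing in $\nu$, so $\rho-\rho_T$ passes from nonpositive to nonnegative values. Since $\rho+\rho_T$ decreases,

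$$
\int(\rho-\rho_T)(\rho+\rho_T)\,d\nu\le0 .
$$

This is the inequality $\langle\rho\rangle\le C\bar\rho$.

*Bound on $C$.* Changing variables gives

$$
\int Q^{2j}\,d^2r=\pi\int_0^{Q(0)^2}\rho^{\,j-1}\,\frac{r^2}{J_T}\,d\rho .
$$

Because $G_T\ge0$, the weight $r^2/J_T$ is nonincreasing in $\rho$. Therefore $2C=\int Q^6/\int Q^4\le\frac23Q(0)^2$.

*Optimality.* Let $M\to0$ at fixed $b$, so that $\rho_0\to0$. Equations (7), (11), (15) and (17), together with $\langle\ln\rho\rangle\ge\ln\bar\rho$, give

$$
0\le\frac TI-\frac{M_T}{2M}=-\beta-\langle\Phi+\kappa\rangle\le\ln C+S(\rho_0).
$$

Hence the scale-invariant ratio $2MT/(M_TI)$ tends to one. Rescale $u$ in amplitude and length so that $\int u^2=\int|\nabla u|^2=M_T$. By radial compactness, every sequence has a subsequence converging in $L^4$ to an optimizer of Eq. (12), which must be $Q$. Fatou's lemma gives $\liminf c\ge c_T$ and $\liminf\langle\rho\rangle/\bar\rho\ge C$. Both upper bounds in Eq. (14) are therefore attained in the limit.
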